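\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\s}{\sigma}
\newcommand{\Qcoh}{\operatorname{\mathsf{Qcoh}}}
\newcommand{\Gr}{\operatorname{\mathsf{Gr}}}
\newcommand{\Fdim}{\operatorname{\mathsf{Fdim}}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Smith's coordinate ring for the sextic del Pezzo surface]{A short proof of Smith's theorem on the degree six del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~P.~Smith proved that the algebra $R=\CC\langle x,y\rangle/(x^5-yxy,\;y^2-xyx)$ is a twisted homogeneous coordinate ring of the del Pezzo surface of degree six. Consequently its graded modules, modulo torsion, are the quasi-coherent sheaves on that surface. We give a short proof. The twisted ring has a multiplicatively closed basis whose elements are recorded by $2\times 3$ arrays of non-negative integers with prescribed row and column sums. One inequality for these arrays gives the generators of the ring, and a second gives its relations. The proof of the isomorphism uses no higher cohomology, no Ore extension and no dimension count.
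\end{abstract}

\maketitle

\section{Introduction}

The base field is $\CC$ throughout.

\subsection{}
Write $\BB_3$ for the blow-up of $\PP^2$ at the three coordinate points. This is the del Pezzo surface of degree six.

\subsection{}
Let $R$ be the graded algebra with generators $x$ and $y$, of degrees $1$ and $2$, and defining relations
\begin{equation}\label{rels}
x^5=yxy, \qquad xyx=y^2.
\end{equation}
We denote by $\Gr R$ the category of $\ZZ$-graded left $R$-modules, and by $\Fdim R$ the full subcategory of modules that are sums of finite dimensional submodules.

\subsection{}
Our purpose is to give a simple proof of the following two theorems.

\begin{thm}[Smith \cite{Sm}]\label{thm.equiv}
The categories $\Qcoh\BB_3$ and $\Gr R/\Fdim R$ are equivalent.
\end{thm}

\begin{thm}[Smith \cite{Sm}]\label{thm.iso}
Let $E$ be any $(-1)$-curve on $\BB_3$, and let $\s$ be any automorphism of order six that permutes the six $(-1)$-curves cyclically. Put $\cL=\cO(E)$ and $\cL_n=\cL\otimes\s^*\cL\otimes\cdots\otimes(\s^*)^{n-1}\cL$. Then there is an isomorphism of graded algebras
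$$
R\;\cong\;B(\BB_3,\cL,\s)=\bigoplus_{n\ge0}H^0(\BB_3,\cL_n).
$$
\end{thm}

The statement in the arXiv version of \cite{Sm} has $\cO(-E)$ in place of $\cO(E)$. This is a misprint: the proof there uses $\cO(E)$, and with $\cO(-E)$ the ring would be zero in all positive degrees.

The work lies in Theorem \ref{thm.iso}. As in \cite{Sm}, Theorem \ref{thm.equiv} follows from it by the twisted Serre theorem of Artin and Van den Bergh. Our argument also gives the following known properties of $R$, none of which is used in proving the theorems.

\begin{cor}\label{cor}
$R$ is a noetherian domain of global dimension three, with Hilbert series $(1-s)^{-1}(1-s^2)^{-1}(1-s^3)^{-1}$.
\end{cor}

\subsection{}
Write $B=B(\BB_3,\cL,\s)$. Smith constructs a homomorphism $R\to B$, proves it surjective, and compares Hilbert series. The series of $R$ comes from Stephenson's description of $R$ as an iterated Ore extension, and that of $B$ from Riemann--Roch and Kodaira vanishing. Surjectivity is checked by hand through degree six. In higher degrees it comes from a base point free pencil and vanishing for six further families of divisors.

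We replace all these steps by a single statement about divisibility. The monomials in $B$ form a monoid $M$, and Proposition \ref{prop.key} says that
$$
M=\{1\}\cup xM\cup yM \qquad\text{and}\qquad xM\cap yM=x^5M\cup y^2M.
$$
Each equality takes a few lines and is proved in all degrees at once. The first makes $R\to B$ surjective, and the second makes it injective.

\subsection{Earlier work}
The choice of $x$ and $y$ in $B$, and the use of monomial sections, come from \cite{Sm}. Section \ref{sec.R} reads off a presentation from the common multiples of the generators. That idea belongs to the theory of braid monoids; see Garside \cite{Ga}, Brieskorn and Saito \cite{BS}, and Dehornoy \cite{De}. Other regular algebras with binomial relations have been studied through their monoids, for example in \cite{GV} and \cite{Bh}.

Smith's interest in $R$ came from a quiver algebra of Beasley and Plesser \cite{BP}, which is the algebra of a dimer model. Broomhead \cite{Br} uses zig-zag flows and perfect matchings to prove that the algebra of any geometrically consistent dimer model is a non-commutative toric algebra. Theorem \ref{thm.iso} is a statement of the same kind, but we need none of that theory. The contribution of this note is the pair of equalities above and their proof by row and column sums.

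\section{$R$ is the algebra of any monoid with two divisibility properties}\label{sec.R}

In each of the relations (\ref{rels}), the left side begins with $x$ and the right side begins with $y$. This is what makes the following induction work.

\begin{prop}\label{prop.monoid}
Let $M$ be a submonoid of a group, with a homomorphism $\deg\colon M\to(\NN,+)$. Let $x,y\in M$ have degrees $1$ and $2$ and satisfy \textup{(\ref{rels})}. Suppose that
\begin{enumerate}
\item[(a)] $M=\{1\}\cup xM\cup yM$, and
\item[(b)] $xM\cap yM=x^5M\cup y^2M$.
\end{enumerate}
Then the natural map from $R$ to the monoid algebra $\CC M$ is an isomorphism of graded algebras.
\end{prop}

\begin{proof}
By (a) and induction on degree, every element of $M$ is the value of a word in $x$ and $y$. So the map is surjective.

Words span $R$, and $M$ is a basis of $\CC M$. For injectivity it therefore suffices to show that two words $u,v$ with the same value in $M$ are equal in $R$. We use induction on their common degree. In degree zero both words are empty. If $u$ and $v$ have the same first letter, cancel it in $M$ and apply the induction hypothesis.

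Otherwise, say $u$ begins with $x$ and $v$ with $y$. By (b), there are a word $w$ and a relation $r=r'$ from (\ref{rels}) such that $u$, $rw$, $r'w$ and $v$ all have the same value in $M$. The words $u$ and $rw$ both begin with $x$, and the words $r'w$ and $v$ both begin with $y$. By the case just treated, $u=rw$ and $r'w=v$ in $R$. Since $rw=r'w$ in $R$, we are done.
\end{proof}

\section{The hexagon on $\BB_3$}

\subsection{}\label{sec.hex}
We recall the standard picture of $\BB_3$; see \cite[Ch.~8]{Do}. Let $X_1,X_2,X_3$ be the coordinates on $\PP^2$. Let $L_i$ be the strict transform of the line $X_i=0$, and let $E_i$ be the exceptional curve over the coordinate point not on that line. The $(-1)$-curves are
$$
L_1,\ E_3,\ L_2,\ E_1,\ L_3,\ E_2,
$$
and in this order they are the sides of a hexagon. Their sum is an ample anti-canonical divisor. Their complement is the torus $T=\{X_1X_2X_3\ne0\}$, which acts on $\BB_3$ preserving each side. For $i\ne j$,
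\begin{equation}\label{ratio}
\dv(X_i/X_j)=(L_i+E_j)-(E_i+L_j).
\end{equation}
So the divisors of the six ratios $X_i/X_j$ are the six divisors of the form ``two adjacent sides minus the two opposite sides''.

\subsection{The automorphism $\s$}\label{sec.sigma}
The Cremona involution $X_i\mapsto X_i^{-1}$ lifts to an automorphism of $\BB_3$ that gives the hexagon a half turn. It commutes with a cyclic permutation of the coordinates, which gives the hexagon a third of a turn. Their product has order six and permutes the sides cyclically, so an automorphism as in Theorem \ref{thm.iso} exists.

From now on, $\s$ and $E$ are any pair as in that theorem. Since $\s$ preserves incidence, it rotates the hexagon by one step. Hence the curves
$$
C_i:=(\s^*)^iE, \qquad i\in\ZZ/6,
$$
are the sides in cyclic order.

\begin{lem}\label{lem.f}
There is a rational function $f$ on $\BB_3$ such that the functions $f_i:=f\circ\s^i$, $i\in\ZZ$, have the following properties.
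\begin{enumerate}
\item $\dv f_i=C_{i+3}+C_{i+4}-C_i-C_{i+1}$.
\item $f_if_{i+2}=f_{i+1}$ and $f_if_{i+3}=1$.
\item If $D$ is a divisor supported on the hexagon, then the monomials $g=f_0^pf_1^q$, $(p,q)\in\ZZ^2$, with $\dv g+D\ge0$ form a basis of $H^0(\BB_3,\cO(D))$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{ratio}) we can choose $f$ with divisor $C_3+C_4-C_0-C_1$, and then (1) holds. By (1), the function $f_0f_2/f_1$ has divisor zero, so it is a non-zero constant $c$. Replacing $f$ by $f/c$ makes the constant $1$, and applying powers of $\s$ gives $f_if_{i+2}=f_{i+1}$. Then $f_if_{i+3}=f_if_{i+2}/f_{i+1}=1$, which proves (2).

By (1) and (\ref{ratio}), $f_0$ and $f_1$ are scalar multiples of two ratios $X_i/X_j$ that are neither equal nor mutually inverse. Two such ratios are coordinates on $T$. So the monomials $f_0^pf_1^q$ form a basis of $\cO(T)$ consisting of $T$-eigenvectors with distinct characters. The space $H^0(\BB_3,\cO(D))$ is a $T$-stable subspace of $\cO(T)$, and is therefore spanned by the monomials it contains. (This is the usual toric argument; see \cite[\S3.4]{Fu}.)
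\end{proof}

\section{The twisted ring $B$ and its monomials}

\subsection{A monoid that is a basis of $B$}
Put $D_n:=C_0+C_1+\cdots+C_{n-1}$ for $n\ge0$, so that $\cL_n=\cO(D_n)$. Viewing sections as rational functions, we have
$$
B=\bigoplus_{n\ge0}H^0(\BB_3,\cO(D_n))\,t^n\;\subset\;\CC(\BB_3)[t^{\pm1};\s],
\qquad tg=(g\circ\s)t.
$$
By Lemma \ref{lem.f}(2), the elements $f_0^pf_1^qt^n$ with $p,q,n\in\ZZ$ form a group $G$. For $m=gt^n\in G$ with $n\ge0$, define
$$
Z(m):=\dv g+D_n.
$$
Since $D_{n+n'}=D_n+(\s^*)^nD_{n'}$, we have
\begin{equation}\label{product}
Z(mm')=Z(m)+(\s^*)^{\deg m}Z(m').
\end{equation}
Hence
$$
M:=\{m\in G \mid \deg m\ge0 \text{ and } Z(m)\ge0\}
$$
is a submonoid of $G$. By Lemma \ref{lem.f}(3), $M$ is a basis of $B$, so $B=\CC M$.

Put $x:=t$ and $y:=f_0t^2$. These satisfy (\ref{rels}), because
$$
yxy=f_0f_3t^5=x^5 \qquad\text{and}\qquad y^2=f_0f_2t^4=f_1t^4=xyx.
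$$
They belong to $M$, and
\begin{equation}\label{four}
\begin{aligned}
Z(x)&=C_0, &\qquad Z(x^5)&=C_0+C_1+C_2+C_3+C_4,\\
Z(y)&=C_3+C_4, & Z(y^2)&=C_3+C_4+C_5+C_0.
\end{aligned}
\end{equation}

\subsection{Row and column sums}
We record a divisor $\sum e_iC_i$ as the array
$$
\begin{pmatrix} e_0&e_4&e_2\\ e_3&e_1&e_5\end{pmatrix}.
$$
The row of $e_i$ is determined by $i$ modulo $2$, and its column by $i$ modulo $3$. In this notation
\begin{equation}\label{moves}
\dv f_0=\begin{pmatrix}-1&1&0\\1&-1&0\end{pmatrix},\qquad
\dv f_1=\begin{pmatrix}0&1&-1\\0&-1&1\end{pmatrix}.
\end{equation}
Every row and column in (\ref{moves}) sums to zero. So if $m\in M$ has degree $n$, then $Z(m)=\sum e_iC_i$ has the same row and column sums as $D_n$. These sums count the integers $0,1,\dots,n-1$ in the residue classes modulo $2$ and modulo $3$. In particular,
\begin{equation}\label{sums}
\begin{aligned}
e_0+e_4+e_2&=\lceil n/2\rceil, &\qquad e_0+e_3&=\lceil n/3\rceil,\\
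e_3+e_1+e_5&=\lfloor n/2\rfloor, & e_2+e_5&=\lfloor n/3\rfloor,
\end{aligned}
\end{equation}
and the six entries add up to $n$.

\begin{lem}\label{lem.div}
Let $a,m\in M$. Then $m\in aM$ if and only if $Z(m)\ge Z(a)$.
\end{lem}

\begin{proof}
If $m\in aM$, then $Z(m)\ge Z(a)$ by (\ref{product}). Conversely, suppose $Z(m)\ge Z(a)$. Adding up the entries gives $\deg m\ge\deg a$, so $m':=a^{-1}m\in G$ has non-negative degree. By (\ref{product}), $(\s^*)^{\deg a}Z(m')=Z(m)-Z(a)\ge0$. Thus $m'\in M$.
\end{proof}

\begin{prop}\label{prop.key}
The monoid $M$ satisfies
\begin{enumerate}
\item[(a)] $M=\{1\}\cup xM\cup yM$, and
\item[(b)] $xM\cap yM=x^5M\cup y^2M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m\in M$ have degree $n$, and write $Z(m)=\sum e_iC_i$. We test divisibility by Lemma \ref{lem.div} and (\ref{four}).

(a) If $n=0$, then $Z(m)=0$, and $m=1$ by (\ref{moves}). Suppose $n\ge1$ and $m\notin xM$, so that $e_0=0$. By (\ref{sums}),
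$$
e_3=\lceil n/3\rceil>0 \qquad\text{and}\qquad
e_4=\lceil n/2\rceil-e_2\ge\lceil n/2\rceil-\lfloor n/3\rfloor>0.
$$
Hence $m\in yM$.

(b) The right side is contained in the left by (\ref{rels}). Suppose $m\in xM\cap yM$, so that $e_0,e_3,e_4>0$. If $e_5>0$, then $m\in y^2M$. Assume now that $e_5=0$. Since $\lceil n/3\rceil=e_0+e_3\ge2$, we have $n\ge4$. Therefore $\lfloor n/2\rfloor\ge(n-1)/2\ge n/3$, and so $\lfloor n/2\rfloor\ge\lceil n/3\rceil$. By (\ref{sums}),
$$
e_2=\lfloor n/3\rfloor>0 \qquad\text{and}\qquad
e_1=\lfloor n/2\rfloor-e_3=\lfloor n/2\rfloor-\lceil n/3\rceil+e_0>0.
$$
Hence $m\in x^5M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.iso}]
Propositions \ref{prop.monoid} and \ref{prop.key} give $R\cong\CC M=B$.
\end{proof}

\subsection{The equivalence of categories}
We quote the twisted Serre theorem in its form for right modules; see also \cite{AZ} and \cite{Ke}.

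\begin{thm}[{Artin and Van den Bergh \cite[Theorems 1.3 and 1.4]{AV}}]\label{thm.AV}
Let $V$ be a projective scheme over a field, $\s$ an automorphism of $V$, and $\cL$ an invertible sheaf. Suppose that for each coherent sheaf $\cF$ we have $H^i(V,\cF\otimes\cL_n)=0$ for all $i>0$ and $n\gg0$. Then $A=B(V,\cL,\s)$ is right noetherian, and $\Qcoh V$ is equivalent to the category of graded right $A$-modules modulo the torsion modules. Here a module is torsion if each of its elements is killed by $A_{\ge n}$ for some $n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm.equiv}]
Choose $\s$ and $E$ as in section \ref{sec.sigma}. We have $D_{6k+j}=D_j+kD_6$, and $D_6$ is ample. Serre's vanishing theorem, applied to the six sheaves $\cF\otimes\cL_j$ with $0\le j\le5$, gives the hypothesis of Theorem \ref{thm.AV}. By Theorem \ref{thm.iso}, its conclusion holds for $R$.

Each $R_n$ has finite dimension, so a graded $R$-module is torsion exactly when it is a sum of finite dimensional submodules. Finally, the four words in (\ref{rels}) are palindromes. Reversing words is therefore a graded anti-automorphism of $R$, and it converts right modules into left modules.
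\end{proof}

\subsection{Properties of $R$}

\begin{proof}[Proof of Corollary \ref{cor}]
The ring $R\cong B$ is a subring of the domain $\CC(\BB_3)[t^{\pm1};\s]$. It is noetherian on both sides by Theorem \ref{thm.AV} and word reversal. Lemma \ref{lem.div} and (\ref{four}) give $x^5M\cap y^2M=x^6M$. Since $M$ is a basis of $R$, this equality and Proposition \ref{prop.key} give an exact sequence of right modules
$$
0\to x^6R\to x^5R\oplus y^2R\to xR\oplus yR\to R\to\CC\to0.
$$
It is a graded free resolution of $\CC$, with generators in degrees $0$; $1,2$; $4,5$; and $6$. It is minimal because these degrees increase strictly. So the connected graded algebra $R$ has global dimension three, and its Hilbert series is the reciprocal of
\[
1-s-s^2+s^4+s^5-s^6=(1-s)(1-s^2)(1-s^3). \qedhere
\]
\end{proof}

\begin{thebibliography}{GV}

\bibitem[AV]{AV} M. Artin and M. Van den Bergh, Twisted homogeneous coordinate rings, \emph{J. Algebra} 133 (1990), 249--271.

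\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, Noncommutative projective schemes, \emph{Adv. Math.} 109 (1994), 228--287.

\bibitem[BP]{BP} C. E. Beasley and M. R. Plesser, Toric duality is Seiberg duality, \emph{J. High Energy Phys.} 12 (2001), 001.

\bibitem[Bh]{Bh} V. Bhatoy, Binomial Artin--Schelter regular algebras and twisted monoid algebras, arXiv:2611.03989.

\bibitem[BS]{BS} E. Brieskorn and K. Saito, Artin-Gruppen und Coxeter-Gruppen, \emph{Invent. Math.} 17 (1972), 245--271.

\bibitem[Br]{Br} N. Broomhead, Dimer models and Calabi--Yau algebras, \emph{Mem. Amer. Math. Soc.} 215 (2012), no.~1011; arXiv:0901.4662.

\bibitem[De]{De} P. Dehornoy, Complete positive group presentations, \emph{J. Algebra} 268 (2003), 156--197.

\bibitem[Do]{Do} I. V. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge Univ. Press, 2012.

\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to Toric Varieties}, Ann. of Math. Studies 131, Princeton Univ. Press, 1993.

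\bibitem[Ga]{Ga} F. A. Garside, The braid group and other groups, \emph{Quart. J. Math. Oxford} (2) 20 (1969), 235--254.

\bibitem[GV]{GV} T. Gateva-Ivanova and M. Van den Bergh, Semigroups of $I$-type, \emph{J. Algebra} 206 (1998), 97--112.

\bibitem[Ke]{Ke} D. S. Keeler, Criteria for $\s$-ampleness, \emph{J. Amer. Math. Soc.} 13 (2000), 517--532.

\bibitem[Sm]{Sm} S. P. Smith, A non-commutative homogeneous coordinate ring for the degree six del Pezzo surface, \emph{J. Algebra} 354 (2012), 95--109; arXiv:0906.2481.

\end{thebibliography}

\end{document}
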